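\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Finiteness and Classification of Exceptional Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex operator algebra of lowest primary weight $l$ is exceptional if its quadratic Casimir vector of weight $2l+2$ lies in the Virasoro subalgebra. For $l=1$ we show, with no positivity, rationality or integrality assumption, that there are exactly sixteen examples. For $l=2$ we show that a unitary or $C_2$-cofinite example is rational, and we classify such examples up to holomorphic theories of central charge $24$, $32$ and $40$. For every $l$ we prove that a unitary example of central charge $C\neq 1$ is $C_2$-cofinite and that, for $C>1$, its differential equation has order exactly $l+1$. Without unitarity the equation can vanish identically for every odd $l\ge 3$.
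\end{abstract}

\maketitle

\section{Introduction}
In many Vertex Operator Algebras (VOAs) with a large symmetry group, the first few Casimir vectors formed from the primaries of lowest weight $l$ belong to the Virasoro subalgebra \cite{Mat,T1}. Tuite \cite{T2} showed that this property alone is very restrictive when it holds up to weight $2l+2$. For $l=1$, positive rational central charge $C$ and integral level, it singles out the level one affine VOAs of Deligne's Lie algebras \cite{D}; see also \cite{MMS}, where $C_2$-cofiniteness is assumed. For $l=2$ it leaves nine central charges. For general $l$ he announced a differential equation of order $l+1$ which determines the partition function. Tuite and Van \cite{TV} obtained an equation of order at most $l+1$, examined it for $l\le 9$ and conjectured that its leading term is always present.

The approach taken here is to regard the Casimir condition as an identity between operators and to apply it to well chosen vectors, before taking any trace. In Section~2 this removes the hypotheses from the weight one theorem: the exceptional VOAs are precisely the simple affine VOAs of Deligne's series at the levels $1$ and $-h^\vee/6-1$. The second family is known to satisfy a second order equation \cite{AK,BR}, and we show that there is nothing else. In a unitary VOA the identity is a sum of squares. In Section~3 we deduce $C_2$-cofiniteness from this whenever the equation has full order. For $l=2$ we go on to prove rationality, using a theorem of Etingof and Penneys \cite{EP}. Both properties are assumed in earlier work on third order equations \cite{AN,FM}, where in particular Arike and Nagatomo exclude $C=\frac{164}{5}$ and $\frac{236}{7}$. Once they are available, standard methods exclude these two values in our setting and give uniqueness for $C=-\frac{44}{5},8,16$.

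Our main result is Theorem~\ref{theorem:main}: for every $l$, a unitary exceptional VOA with $C\ne1$ is $C_2$-cofinite, and its equation has full order if $C>1$. Some hypothesis is needed, since orbifolds of the triplet algebras contradict the general statement announced in \cite{T2}. We do not decide whether $C=40$ occurs for $l=2$. The other remaining cases are listed at the end.

\section{Deligne's Series at Arbitrary Level}
\subsection{Exceptional Vertex Operator Algebras}
Throughout, $V=\bigoplus_{n\ge0}V_n$ is a simple VOA of central charge $C$ with vertex operators $Y(a,z)=\sum_n a_nz^{-n-1}$, where $V_0=\CC\vac$ and $L_1V_1=0$. It has a non-degenerate invariant bilinear form $\langle\,,\rangle$ \cite{Li}. Let $V_\omega$ be the Virasoro subVOA and let $l$ be the least weight with $V_l\not\subset V_\omega$. As in \cite{T2,TV}, we assume that the Kac determinant of the vacuum module is non-zero up to weight $2l+2$. This is automatic for real $C\ge1$. The space $\Pi$ of primary vectors of weight $l$ then has a basis $u^1,\dots,u^p$ with $u^\alpha_{2l-1}u^\beta=\delta_{\alpha\beta}\vac$. The Casimir vectors $\lambda^{(n)}=\sum_\alpha u^\alpha_{2l-1-n}u^\alpha\in V_n$ satisfy $\lambda^{(0)}=p\vac$ and
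\begin{equation}
L_m\lambda^{(n)}=\big(n-m+l(m-1)\big)\lambda^{(n-m)},\qquad m>0.\label{eq:Llambda}
\end{equation}
We call $V$ \emph{exceptional} if $\lambda^{(2l+2)}\in V_\omega$. In that case $\lambda^{(n)}\in V_\omega$ for all $n\le 2l+2$, and these vectors are determined by (\ref{eq:Llambda}).

\subsection{Operator Identities from Quadratic Casimirs}
Let $a\mapsto\tilde a$ be Zhu's isomorphism of $V$ onto its square bracket VOA \cite{Z}. On any module define modes $a(k)$, lowering the weight by $k$, by $Y(e^{xL_0}\tilde a,e^x)=\sum_k a(k)e^{-kx}$. Then $\omega(k)=L_k-\frac{C}{24}\delta_{k0}$ and $(L_{-1}a)(k)=-ka(k)$. For $u\in\Pi$ we have $u(k)=u_{k+l-1}$ and
\begin{equation}
[L_m,u(k)]=\big((l-1)m-k\big)u(m+k).\label{eq:primary}
\end{equation}
In these modes the Jacobi identity gives, for $r\ge0$,
\begin{align}
[a(k),b(m-k)]&=\sum_{j\ge0}\frac{k^j}{j!}(a_jb)(m),\label{eq:comm}\\
(-1)^rr!\,(a_{-1-r}b)(m)&=\sum_{k\le0}k^ra(k)b(m-k)+\sum_{k>0}k^rb(m-k)a(k)\label{eq:assoc}\\
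&\qquad+\sum_{j\ge0}\frac{\zeta(-j-r)}{j!}(a_jb)(m).\notag
\end{align}
To obtain (\ref{eq:assoc}), reorder the terms with $k>0$ in $\sum_k a(k)b(m-k)e^{-kx}$ by (\ref{eq:comm}). Then expand at $x=0$ using
\[
\sum_{k>0}k^je^{-kx}=\frac{j!}{x^{j+1}}+\sum_{r\ge0}\zeta(-j-r)\frac{(-x)^r}{r!},
\]
and compare with $\sum_{j\in\mathbb{Z}}(a_jb)(m)x^{-j-1}$.

Put $B_k=\sum_\alpha u^\alpha(-k)u^\alpha(k)$ and define vectors
\begin{equation}
\rho_k=\sum_{j\ge0}\frac{k^j}{j!}\lambda^{(2l-1-j)},\qquad
\xi_r=r!\,\lambda^{(2l+r)}-\sum_{j\ge0}\frac{\zeta(-j-r)}{j!}\lambda^{(2l-1-j)}.\label{eq:rhoxi}
\end{equation}
Whether or not $V$ is exceptional, (\ref{eq:comm}) and (\ref{eq:assoc}) give
\begin{equation}
B_{-k}-B_k=\rho_k(0),\qquad B_0+2\sum_{k>0}B_k=\xi_0(0),\qquad
2\sum_{k>0}k^2B_k=\xi_2(0).\label{eq:B}
\end{equation}
If $v\in V_\omega$ has weight $n$, then (\ref{eq:assoc}) shows that $v(0)$ acts on primary vectors of weight $h$ by a polynomial in $h$ of degree at most $n/2$. Its $h^{n/2}$ coefficient is the coefficient of $L_{-2}^{n/2}\vac$ in $v$. For example, $L_{-2}^2\vac$ gives $h^2-\frac{C+2}{12}h$ plus a constant. We have therefore proved:

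\begin{lemma}\label{lemma:P}
Let $V$ be exceptional. There are polynomials $g_k,f,P$ such that, on the vectors of any module which are annihilated by all $L_m$ with $m>0$,
\[
B_{-k}-B_k=g_k(L_0),\qquad B_0+2\sum_{k>0}B_k=f(L_0),\qquad \sum_{k>0}k^2B_k=P(L_0).
\]
Here $\deg f\le l$ and $P(h)=\beta h^{l+1}+\cdots$, where $\beta$ is the coefficient of $L_{-2}^{l+1}\vac$ in $\lambda^{(2l+2)}$.
\end{lemma}

Evaluating on $\vac$ gives $f(0)=P(0)=0$, and the lowest weight of any module is a root of $P$. Graded traces of (\ref{eq:B}) give the modular differential equation of \cite{T2} and \cite[Section 4]{TV},
\begin{equation}
\beta D^{l+1}Z+\sum_{m=0}^{l}G_mD^mZ=0.\label{eq:MLDE}
\end{equation}
Here $D$ is the Serre derivative and $G_m$ is a modular form of weight $2l+2-2m$. The character $Z_M=\mathrm{Tr}_M\,q^{L_0-C/24}$ of each simple module is a solution, and the indicial polynomial for $q^{h-C/24}$ is $P(h)$.

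\subsection{The Classification for Weight One}
Let $L_k(\g)$ denote the simple affine VOA of level $k$, and $h^\vee$ the dual Coxeter number of $\g$.

\begin{theorem}\label{theorem:one}
$V$ is exceptional with $l=1$ if and only if $V\cong L_k(\g)$, where $\g$ is one of $A_1,A_2,G_2,D_4,F_4,E_6,E_7,E_8$ and $k=1$ or $k=-h^\vee/6-1$.
\end{theorem}

\textbf{Proof.} Let $V$ be exceptional and let $\g=V_1$, with form $a_1b=(a|b)\vac$. From (\ref{eq:Llambda}) we have $\lambda^{(2)}=\frac{2p}{C}\omega$ and
\begin{equation}
\lambda^{(4)}=\frac{3p}{C(5C+22)}\big(4L_{-2}^2+(C+2)L_{-4}\big)\vac.\label{eq:lambda4}
\end{equation}
Hence $f(h)=2ph/C$ and $P(h)=\frac{12p}{C(5C+22)}h(h-h_1)$ with $h_1=\frac{C+2}{12}$. On $\g$ we have $B_1=1$, so $P(1)=1$. As in \cite{T1}, this gives $h_1\ne1$ and
\begin{equation}
p=\frac{2(6h_1-1)(5h_1+1)}{1-h_1},\qquad B_0|_\g=\frac{12h_1}{1-h_1}.\label{eq:ph1}
\end{equation}
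The Killing form is $(a|B_0b)$, and $h_1\neq0$ because $p>0$. Thus $\g$ is semi-simple, and each simple ideal has $h^\vee/k=6h_1/(1-h_1)$. We also note that $P(2)=2+2/(1-h_1)$.

Let $e,e'$ be highest root vectors of simple ideals and let $w=e_{-1}e'$. This vector is primary, and for $u\in\g$ we have $u_2w=0$ and
\[
u_1w=(u|e)e'+(u|e')e+[[u,e],e'].
\]
If the ideals differ, then $w\ne0$ and $B_1w=2w$, contradicting $P(2)\neq2$. So $\g$ is simple. For $e=e'$ we find $u_1w=2(1-\frac1k)(u|e)e$. Therefore either $k=1$, or else $w\neq0$ and $P(2)=2-\frac2k$. In the first case $h_1=h^\vee/(h^\vee+6)$. In the second $k=h_1-1$, so that $h_1=-h^\vee/6$. In both cases (\ref{eq:ph1}) becomes
\begin{equation}
\dim\g=\frac{2(5h^\vee-6)(h^\vee+1)}{h^\vee+6}.\label{eq:Vogel}
\end{equation}
This holds for the five exceptional types. It reduces to $(n-2)(n-3)=0$ for $\mathfrak{sl}_n$, to $(n-8)^2=0$ for $\mathfrak{so}_n$ with $n\ge7$, and to $(n-1)(2n-1)(n+4)=0$ for $\mathfrak{sp}_{2n}$. So $\g$ is in the list.

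The subVOA $V'$ generated by $\g$ contains $\omega$. If $V\ne V'$, then the lowest weight of $V/V'$ is a root of $P$ and is at least $2$. This is impossible since $h_1<1$. Hence $V\cong L_k(\g)$.

Conversely, let $V$ be one of the sixteen VOAs. By (\ref{eq:Vogel}), its central charge is $12h_1-2$ with $h_1$ as above. Thus $C\ne0,-\frac{22}{5}$, and the formula for $P$ gives $P(1)=1$. The Sugawara construction shows that $\lambda^{(2)},\lambda^{(3)}\in V_\omega$. So $\lambda^{(4)}$ differs from the right side of (\ref{eq:lambda4}) by a primary vector $N\perp V_\omega$. The last identity of (\ref{eq:B}) gives $N(0)=1-P(1)=0$ on $\g$. By skew-symmetry $u_3N=0$ for $u\in\g$, so that $\langle N,\lambda^{(4)}\rangle=0$.

The Poincar\'e-Birkhoff-Witt pieces of weight four are $\g$, $\g\otimes\g$, $S^2\g$, $\g\otimes S^2\g$ and $S^4\g$. Their invariants under $G=\mathrm{Aut}(\g)$ have dimensions $0,1,1,0,1$, where for $A_2$ and $D_4$ the diagram automorphisms remove the additional cubic and quartic invariants. Thus $V_4^G$ is spanned by $\lambda^{(4)}$, $L_{-1}^2\omega$ and $L_{-2}\omega$. The invariant vector $N$ is orthogonal to all three, and so $N=0$.\qed

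\medskip
The proof also shows that all sixteen VOAs are of class $\mathcal{S}^4$. It therefore extends the classification of \cite{MMS} to VOAs which need not be $C_2$-cofinite.

\section{Griess Algebras and Rationality}
\subsection{Cofiniteness from Unitarity}
Suppose that $V$ is unitary \cite{CKLW}, with scalar product $(\,,)$. Then $L_m^*=L_{-m}$, and we may take the $u^\alpha$ orthonormal with $u^\alpha(k)^*=u^\alpha(-k)$. For a primary unit vector $w$ of weight $h$ put $\mu_k=\sum_\alpha\|u^\alpha(k)w\|^2$. If $V$ is exceptional, Lemma~\ref{lemma:P} reads
\begin{equation}
\mu_{-k}-\mu_k=g_k(h),\qquad \mu_0+2\sum_{k>0}\mu_k=f(h),\qquad\sum_{k>0}k^2\mu_k=P(h).\label{eq:mu}
\end{equation}
Recall that $C_2(V)$ is the span of all $a_{-2}b$, and that $V$ is $C_2$-cofinite if the commutative algebra $R=V/C_2(V)$ is finite dimensional. The connection between modular differential equations and nilpotency of $\omega$ in $R$ is well known \cite{GK,BR}. The identities (\ref{eq:mu}) control the rest of $R$.

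\begin{theorem}\label{theorem:cofinite}
A unitary exceptional VOA with $\beta\neq0$ is $C_2$-cofinite.
\end{theorem}

\textbf{Proof.} Since $\lambda^{(2l+2)}=\sum_\alpha u^\alpha_{-3}u^\alpha\in C_2(V)$, we have $\beta\omega^{l+1}=0$ in $R$. It therefore suffices to show that $R/\omega R$ is finite dimensional. Let $w\in V_h$ be a unit vector orthogonal to $C_2(V)+L_{-2}V$. This space contains $L_{-1}V$, and also $u^\alpha(-k)V$ for $k>l$. So $w$ is primary and $\mu_k=0$ for $k>l$. Now (\ref{eq:mu}) gives
\[
0\le P(h)\le \tfrac12l^2f(h).
\]
As $\deg P>\deg f$, this bounds $h$.\qed

\subsection{Rationality from Cofiniteness}
For the rest of this section $V$ is exceptional with $l=2$. We use two known facts \cite[Section 3]{T2}, \cite{TV}. The character $Z_V$ is determined by $C$, and
\[
C\in\left\{-\tfrac{44}{5},\,8,\,16,\,\tfrac{47}{2},\,24,\,32,\,\tfrac{164}{5},\,\tfrac{236}{7},\,40\right\}.
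\]
Solving (\ref{eq:Llambda}) gives $\lambda^{(2)}=\frac{4p}{C}\omega$, $\lambda^{(3)}=\frac{2p}{C}L_{-1}\omega$ and
\[
f(h)=\frac{2ph(22h-C)}{C(5C+22)},\qquad
P(h)=\frac{4ph\big(248h^2-31(C+4)h+C^2+7C+4\big)}{(2C-1)(5C+22)(7C+68)}.
\]
Up to a scalar, $P$ is the indicial polynomial of \cite[Theorem 3.3]{T2}, and the dimension formula there is the statement $P(2)=4$. Clearly $\beta\neq0$. The non-zero roots of $P$ are irrational for $C=24,32,40$, and otherwise are as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
C&-\frac{44}{5}&8&16&\frac{47}{2}&\frac{164}{5}&\frac{236}{7}\\ \hline
h_1,h_2&-\frac25,-\frac15&\frac12,1&1,\frac32&\frac32,\frac{31}{16}&\frac{11}{5},\frac{12}{5}&\frac{16}{7},\frac{17}{7}\\ \hline
\end{array}
\]
Let $\mathcal{C}$ be the category of finite length $V$-modules with finite dimensional generalized $L_0$-eigenspaces and with weights bounded below.

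\begin{lemma}\label{lemma:proj}
$V$ is projective in $\mathcal{C}$ and is its only simple object of lowest weight $0$.
\end{lemma}

\textbf{Proof.} Modules split according to their weights modulo $\mathbb{Z}$, so let $M\in\mathcal{C}$ have integral weights. Since $P$ has no negative integral root, $M_n=0$ for $n<0$. Since $P(L_0)=0$ on $M_0$ and $0$ is a simple root, $L_0M_0=0$. For $w\in M_0$ the vector $y=L_{-1}w$ is thus primary of weight one. Put $x=\sum_\alpha u^\alpha(-1)u^\alpha(0)w$. Using (\ref{eq:primary}), (\ref{eq:comm}) and $B_0w=f(0)w=0$, we find
\[
P(1)y=B_1y=2x,\qquad B_0y=2x+\lambda^{(3)}(-1)w=2x+\frac{2p}{C}y.
\]
As $(B_0+2B_1)y=f(1)y$, the vector $y$ is annihilated by
\[
3P(1)+\frac{2p}{C}-f(1)=\frac{180p\,(C^2+7C+4)}{(2C-1)(5C+22)(7C+68)}\ne0.
\]
So $L_{-1}w=0$, and $a\mapsto a_{-1}w$ is a homomorphism $V\to M$ sending $\vac$ to $w$ \cite{Li}. Both claims follow.\qed

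\begin{theorem}\label{theorem:rational}
If $V$ is unitary or $C_2$-cofinite, then $V$ is $C_2$-cofinite and rational.
\end{theorem}

\textbf{Proof.} By Theorem~\ref{theorem:cofinite}, $V$ is $C_2$-cofinite. Hence $\mathcal{C}$ is a finite abelian braided monoidal category with a right exact product $\boxtimes$ \cite{Hu2}. In particular, the length of $X^{\boxtimes n}$ grows at most exponentially. We apply \cite[Theorem 1.1]{EP}: an indecomposable object $X$ is rigid if the unit is a direct summand of some $Y\boxtimes X$ and $\dim\mathrm{End}(X^{\boxtimes n})<n!$ for some $n$.

If $X$ is simple with contragredient $X'$, there is a surjection $X'\boxtimes X\to V$, and it splits by Lemma~\ref{lemma:proj}. So $X$ is rigid. The functor $\mathrm{Hom}(X,-)\cong\mathrm{Hom}(V,X^*\boxtimes-)$ is then right exact, so that $X$ is projective. Thus $\mathcal{C}$ is semi-simple. Every weak module of a $C_2$-cofinite VOA is a sum of objects of $\mathcal{C}$ \cite{ABD,Mi}, and so $V$ is rational.\qed

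\subsection{The Nine Central Charges}
We call a rational $C_2$-cofinite VOA \emph{holomorphic} if it has only one simple module.

\begin{theorem}\label{theorem:two}
Let $V$ be exceptional with $l=2$, and either unitary or $C_2$-cofinite. Then one of the following holds.
\begin{description}
\item[$C=-\frac{44}{5}$] $V\cong L(-\frac{44}{5},0)\oplus L(-\frac{44}{5},2)$.
\item[$C=8$] $V\cong V_L^+$ for $L=\sqrt2E_8$.
\item[$C=16$] $V\cong V_L^+$ for the Barnes-Wall lattice $L$.
\item[$C=\frac{47}{2}$] $V$ is the commutant of $L(\frac12,0)$ in a holomorphic VOA $W$ of central charge $24$ with $W_1=0$.
\item[$C=24,32,40$] $V$ is holomorphic.
\end{description}
\end{theorem}

\textbf{Proof.} By Theorem~\ref{theorem:rational}, $\mathcal{C}$ is a modular tensor category \cite{Hu1}. Every simple module $M\not\cong V$ has lowest weight $h_M\in\{h_1,h_2\}$. Lowest weights are rational \cite{Mi}, and this settles $C=24,32,40$.

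For $C=-\frac{44}{5}$, the character is that of the stated example \cite{T2}. Its coefficients grow more slowly than those of the universal Virasoro VOA, so $V_\omega=L(C,0)$. Then $V=L(C,0)\oplus L(C,2)$, and this simple current extension is unique.

In the other cases $h_1,h_2>0$. The categorical dimensions are then $d_M=\lim_{q\to1^-}Z_M/Z_V\ge1$ \cite{DJX}. Let $a$ and $b$ be the sums of $d_M^2$ over the simple modules of weight $h_1$ and $h_2$ respectively. Each of $a,b$ is zero or at least $1$. The Gauss sum formula \cite{DLN} states that
\begin{equation}
1+ae^{2\pi ih_1}+be^{2\pi ih_2}=\Delta e^{2\pi iC/8},\qquad \Delta=\sqrt{1+a+b}.\label{eq:Gauss}
\end{equation}

For $C=\frac{164}{5}$ and $\theta=\frac\pi5$, this reads $e^{-i\theta}+ae^{i\theta}+be^{3i\theta}=\Delta$. The imaginary part forces $b=0$ and $a=1$. Then $2\cos\theta=\sqrt2$, which is false.

For $C=\frac{236}{7}$ and $\theta=\frac\pi7$, it reads $e^{-3i\theta}+ae^{i\theta}+be^{3i\theta}=\Delta$, so that $a\sin\theta=(1-b)\sin3\theta$. If $b=1$ then $a=0$ and $2\cos3\theta=\sqrt2$. If $b=0$ then $\sqrt{1+a}=a=\sin3\theta/\sin\theta>2$. Both are false.

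For $C=\frac{47}{2}$, equation (\ref{eq:Gauss}) gives $a=1$ and $b=\Delta=2$. A pointed modular category with four simple objects has no twist of order $16$. So $\mathcal{C}$ is an Ising category, and its twists and dimensions identify it with the reverse of the module category of $L(\frac12,0)$ \cite[Appendix B]{DGNO}. Gluing the two \cite{CKM,HKL} produces a holomorphic extension $W$ of $V\otimes L(\frac12,0)$. Both new summands have lowest weight $2$, so $W_1=0$.

Finally let $C=8$ or $16$. All twists are $\pm1$, so Bantay's formula \cite{NS} for the Frobenius-Schur indicator of $M$ reduces to $\Delta^{-2}\sum_{X,Y}N_{XY}^Md_Xd_Y=d_M$. Hence every simple module is a self-dual simple current. The stated VOA $V_L^+$ is exceptional \cite{Ho,T2} and so has the same character as $V$. The asymptotics of this character as $q\to1$ determine $\Delta$, and thus $\Delta^2=4|L^*/L|=2^{10}$.

By (\ref{eq:Gauss}) there is then a simple module $M$ of weight $1$. Equation (\ref{eq:MLDE}) makes $Z_M$ proportional to the character of $V_L^-$. The two are equal because both modules have $d=1$, so $\dim M_1=C$. The simple current extension $U=V\oplus M$ is a rational $C_2$-cofinite VOA \cite{CKL,HKL} of effective central charge $C$. Its Lie algebra $U_1=M_1$ is abelian, because $V_1=0$, and has rank $C$. By \cite{DM}, $U$ is a lattice VOA $V_K$. The involution fixing $V$ is $-1$ on $U_1$, and all such involutions are conjugate \cite[Appendix D]{DGH}. So $V\cong V_K^+$.

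The even lattice $K$ has no roots and has determinant $\Delta^2/4=2^8$. The lattice $\sqrt2K^*$ is even, since all weights lie in $\frac12\mathbb{Z}$. In rank $8$ it is unimodular, so that $K\cong\sqrt2E_8$. In rank $16$ these properties characterize the Barnes-Wall lattice \cite{Q}.\qed

\medskip
Every case with $C\ne40$ occurs \cite{Ho,T2}. Indeed, H\"ohn's design theorem \cite{Ho} shows that all holomorphic VOAs with $V_1=0$ and $C=24$ or $32$ are exceptional. For $C=40$ the $\mathbb{Z}_2$ orbifolds of extremal lattices considered in \cite{T2} are not exceptional. Their twisted sectors begin at weight $3$, whereas $P(3)=\frac{36}{37}\neq0$.

\section{Arbitrary Lowest Weight}
\subsection{Degeneration of the Differential Equation}
We first show that (\ref{eq:MLDE}) can be empty.

\begin{theorem}\label{theorem:counter}
Let $m\ge2$, $l=2m-1$ and $C=13-6m-6/m$. There are infinitely many exceptional VOAs with these values and with $p=1$ which have distinct characters and are not generated by $V_l$. For all of them $P=0$.
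\end{theorem}

\textbf{Proof.} The triplet VOA of central charge $C$ is acted on by $PSL_2(\CC)$ and decomposes as $\bigoplus_{n\ge0}\CC^{2n+1}\otimes L(C,n(mn+m-1))$ \cite{ALM}. Let $V$ be the fixed subVOA of a finite subgroup $\Gamma\ne1$ of a maximal torus. Its invariant form is non-degenerate, so $V$ is simple. The space $\Pi$ is spanned by the vector $u\in\CC^3$ fixed by the torus. The Weyl element negates $u$ and so fixes $\lambda^{(2l+2)}$. As $2l+2<6m-2$, this forces $\lambda^{(2l+2)}\in V_\omega$.

The character depends on $|\Gamma|$, while $V_l$ lies in the proper subVOA fixed by the whole torus. This is the singlet VOA, which is exceptional with the same $P$. It is contained in a Heisenberg VOA, so it has modules of every lowest weight. Hence $P=0$.\qed

\medskip
This contradicts the statement announced in \cite[Section 4]{T2}. It also disproves the conjectured list of exceptional VOAs with $p=1$ in \cite[Section 4]{TV}. Unitarity prevents such behaviour.

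\begin{theorem}\label{theorem:main}
Let $V$ be a unitary exceptional VOA of any lowest primary weight $l$, with $C\neq1$. Then $V$ is $C_2$-cofinite. If $C>1$ then $\beta>0$, so that (\ref{eq:MLDE}) has order exactly $l+1$.
\end{theorem}

In particular, $C$ is rational and $V$ has finitely many simple modules \cite{Mi}. For $C<1$, the VOA $V$ is a finite extension of a Virasoro minimal model and is therefore $C_2$-cofinite \cite{ABD}. From now on we assume that $V$ is unitary and exceptional with $C=1+12s^2$ and $s>0$, and we put $h_0=s^2/2$. Taking $w\in\Pi$ in (\ref{eq:mu}) gives $P(l)\ge l^2$, so $P\ne0$.

In an irreducible Verma module $M(C,h)$ with normalized generator $z_0$, there are unique vectors $z_k$ of level $k$ such that
\begin{equation}
L_mz_k=\big((l-1)m+k\big)z_{k-m},\qquad m>0,\label{eq:zk}
\end{equation}
where $z_k=0$ for $k<0$. These are the components of a chiral vertex operator of weight $l$. The Shapovalov norm $F_k(h)$ of $z_k$ is a rational function of $h$. We will estimate $g_k-fF_k$ for large $h$ in two ways, and the estimates will be incompatible if $\beta=0$.

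\subsection{Constraints from a Free Boson}
Let $H=\bigoplus_{n\ge 0} H_n$ be the Heisenberg VOA with $[a_m,a_n]=m\delta_{m+n,0}$. For a parameter $t$, the vector
\[
\omega_t=\tfrac12(t+a_{-1})^2\vac+is\,a_{-2}\vac
\]
is a Virasoro vector of central charge $C$. We form the modes $v(k)$ using the usual conformal structure of $H$. The operators $\mathcal{L}_m=\omega_t(m)+\frac{C}{24}\delta_{m0}$ give the Fairlie oscillator representation \cite{KR}
\begin{equation}
\mathcal{L}_m=L_m^H+(t-ism)a_m+h\,\delta_{m0},\qquad h=\tfrac12t^2+h_0,\label{eq:Fock}
\end{equation}
where $L^H_m=\frac12\sum_j:\!a_ja_{m-j}\!:$. For real $t$ this representation is unitary and is isomorphic to $M(C,h)$.

\begin{lemma}\label{lemma:gap}
There is a function $\gamma(n)$, tending to infinity with $n$, such that $\sum_{m>0}\|L_mv\|^2\ge\gamma(n)\|v\|^2$ whenever $h\ge h_0$ and $v\in M(C,h)$ has weight $n>h$.
\end{lemma}

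\textbf{Proof.} We use (\ref{eq:Fock}) with $t$ real, and let $v$ have level $N\geq1$. The operator
\[
\sum_{m>0}m\,a_{-m}L^H_m=\frac12\sum_{j,k>0}(j+k)\big(a_{-j}a_{-k}a_{j+k}+a_{-j-k}a_ja_k\big)
\]
is symmetric. So the imaginary part of $\sum_{m>0}m(\mathcal{L}_mv,a_mv)$ has absolute value $s\sum_{m>0} m^2\|a_mv\|^2$. The Cauchy-Schwarz inequality gives
\[
\sum_{m>0}\|\mathcal{L}_mv\|^2\ge s^2\sum_{m>0}m^2\|a_mv\|^2\ge s^2N\|v\|^2.
\]
This suffices for large $N$. For bounded $N$ we have $|t|\to\infty$ with $n$, and the left side is $(Nt^2+O(t))\|v\|^2$.\qed

\begin{lemma}\label{lemma:algebra}
Put $h=\frac12t^2+h_0$ and let $t\to\infty$. Then $F_k(h)=O(t^{-2})$ for $k\ge1$. If $\beta=0$, there are integers $e$ and $r\ge1$ and a constant $d\neq0$ such that $P(h)=O(t^e)$ and, for every fixed $k\ge1$,
\[
g_k(h)-f(h)F_k(h)=d\,k^rt^e+O(t^{e-1}).
\]
\end{lemma}

\textbf{Proof.} All of these functions are rational, so we may treat $t$ as an indeterminate and work in $H((t^{-1}))$. For $m\ge-1$ the ordinary Virasoro modes of $\omega_t$ are $K_m+ta_{m+1}$, where the $K_m$ are those for $t=0$.

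We first construct a vector $\phi=\sum_{j\ge0}t^{l-j}\psi^j$, with $\psi^j\in H_j$ and $\psi^0=\vac$, which is primary of weight $l$ for $\omega_t$. With $K'_m=K_m-l\delta_{m0}$, we must solve
\[
a_{m+1}\psi^{j+1}=-K'_m\psi^j,\qquad m\ge0.
\]
These equations prescribe the partial derivatives of the polynomial $\psi^{j+1}$. By induction,
\[
a_{n+1}K'_m\psi^j=-\big((n+1)K'_{m+n}+K'_mK'_n\big)\psi^{j-1},
\]
and the Virasoro relations make this symmetric in $m,n$. So $\psi^{j+1}$ exists.

We have $\phi(0)\vac=\varphi\vac$ with $\varphi=t^l+\cdots$, and $\phi(k)\vac=0$ for $k>0$. By (\ref{eq:comm}), the $\phi(k)$ satisfy (\ref{eq:primary}) with respect to the $\mathcal{L}_m$. Hence $\phi(-k)\vac=\varphi z_k$, and $\phi(k)$ acts at level $k$ as $\varphi$ times the pairing with $z_k$. Therefore
\begin{equation}
\phi(k)\phi(-k)\vac=\varphi^2F_k(h)\vac.\label{eq:phiF}
\end{equation}
Since $\phi(\pm k)=O(t^{l-1})$ for $k\geq1$, the first claim follows.

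Now suppose that $\beta=0$. Map $V_\omega$ to $H[t]$ by $\omega\mapsto\omega_t$. The coefficient of $t^n\vac$ in the image of $\lambda^{(n)}$ is $2^{-n/2}$ times the coefficient of $L_{-2}^{n/2}\vac$, and is zero for odd $n$. Let $b$ be its value for $n=2l$. For all integers $n\le2l+2$ put
\[
\delta^{(n)}=\lambda^{(n)}-b\,\phi_{2l-1-n}\phi\in H((t^{-1})).
\]
The coefficient of $t^j$ in $\delta^{(n)}$ lies in $H_{n-j}$. Write the coefficient of $t^n$ as $d_n\vac$. We have $d_{2l+2}=d_{2l+1}=0$, because $\beta=0$ and products of $\phi$ with itself have degree at most $2l$. Also $d_{2l}=0$ by the choice of $b$, and $d_{2l-1}=0$ because $\vac_0\psi^1=(\psi^1)_0\vac=0$.

Let $\rho'_k$ and $\xi'_r$ be given by (\ref{eq:rhoxi}) with $\delta$ in place of $\lambda$. These sums converge in $H((t^{-1}))$. The identities (\ref{eq:B}) also hold with $\phi$ in place of the $u^\alpha$. Evaluating them on $\vac$ and using (\ref{eq:phiF}), we obtain
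\begin{equation}
\begin{gathered}
\rho'_k(0)\vac=(g_k-b\varphi^2F_k)\vac,\\
\xi'_0(0)\vac=(f-b\varphi^2)\vac,\qquad\xi'_2(0)\vac=2P\vac.
\end{gathered}\label{eq:diff}
\end{equation}
Since $P\ne0$, the $\delta^{(n)}$ do not all vanish. Let $e$ be the largest power of $t$ occurring in any of them.

Both terms of $\delta^{(n)}$ have weight $n$ for $\omega_t$ and satisfy (\ref{eq:Llambda}). Hence $(K_m+ta_{m+1})\delta^{(n)}\in\CC\delta^{(n-m)}$ for all $m\ge0$. Comparing coefficients of $t^{e+1}$, we see that every $a_{m+1}$ annihilates the coefficient of $t^e$ in $\delta^{(n)}$. That coefficient is therefore a multiple of $\vac$, and so it vanishes unless $n=e$. Thus $d_e\ne0$, and $r=2l-1-e\ge1$. Now (\ref{eq:diff}) shows that $P$ and $f-b\varphi^2$ are $O(t^e)$, and that
\[
g_k-b\varphi^2F_k=\frac{d_e}{r!}k^rt^e+O(t^{e-1}).
\]
As $F_k=O(t^{-2})$, we may replace $b\varphi^2$ by $f$ here.\qed

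\subsection{Constraints from Primary Vectors of Large Weight}
Since $C>1$, the VOA $V$ is the orthogonal sum of $V_\omega$ and of irreducible Verma modules $M(C,h)$ with $h\geq l$ \cite{KR}. Let $p_h$ denote their multiplicities.

\begin{lemma}\label{lemma:mult}
The multiplicities $p_h$ are unbounded.
\end{lemma}

\textbf{Proof.} With $q=e^{2\pi i\tau}$ we have $\eta Z_V=q^{-h_0}(1-q+\sum_hp_hq^h)$. Suppose that the $p_h$ are bounded. Then $Z_V$ is holomorphic on the upper half plane, and $\eta Z_V=O(1/\mathrm{Im}\,\tau)$ for $\mathrm{Im}\,\tau\le1$. Put $\tau_n=\tau/(n\tau+1)$. The functions $Z_V(\tau_n)$ all satisfy (\ref{eq:MLDE}), which is non-trivial because $P\ne0$. So they are linearly dependent. After shifting $n$, we obtain a finite relation $Z_V(\tau)=\sum_{n\ge1}c_nZ_V(\tau_n)$. For $\tau=iy$ we have $|\eta(\tau_n)|\ge|\eta(\tau)|$, so that $(\eta Z_V)(iy)=O(y)$ as $y\to\infty$. This contradicts $h_0>0$.\qed

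\begin{lemma}\label{lemma:estimate}
There is a sequence of weights $h\to\infty$ along which, for every fixed $k\ge1$,
\[
|g_k(h)-f(h)F_k(h)|\le\big(p+1+o(1)\big)P(h).
\]
\end{lemma}

\textbf{Proof.} Let $E$ be the finite dimensional space spanned by the primary vectors of weight less than $h_0$, including $\vac$. By Lemma~\ref{lemma:mult} there are infinitely many $h$ with $p_h>p\dim E$. For each of them choose a primary unit vector $w$ of weight $h$ such that all $u^\alpha(j)w$ are orthogonal to $E$. By (\ref{eq:primary}), they are then orthogonal to all descendants of $E$.

Let $\pi$ be the orthogonal projection onto the sum of the Virasoro summands of lowest weight different from $h$. Put $\nu_j=\sum_\alpha\|\pi u^\alpha(j)w\|^2$, so that $\nu_j\le\mu_j$. We prove by induction on $j\ge0$ that
\begin{equation}
\nu_{-j}\le\big(p+o(1)\big)P(h).\label{eq:nu}
\end{equation}
Write $\pi u^\alpha(-j)w=y^\alpha+v^\alpha$, where $y^\alpha$ is primary and $v^\alpha$ is a sum of descendants of positive level. For $j=0$ we have $y^\alpha=0$. For $j\ge1$ we apply (\ref{eq:mu}) to $y^\alpha$ and find
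\[
\|y^\alpha\|^2=(u^\alpha(j)y^\alpha,w)\le\|u^\alpha(j)y^\alpha\|\le\|y^\alpha\|\sqrt{P(h+j)}.
\]
So $\|y^\alpha\|^2\le P(h+j)=(1+o(1))P(h)$. On the other hand, Lemma~\ref{lemma:gap} and (\ref{eq:primary}) give
\[
\gamma(h+j)\sum_\alpha\|v^\alpha\|^2\le\sum_{m>0}\big((l-1)m+j\big)^2\nu_{m-j}.
\]
The terms with $m\le j$ are $O(P(h))$ by induction. The terms with $m>j$ have sum $O(P(h))$ by (\ref{eq:mu}). Hence $\sum_\alpha\|v^\alpha\|^2=o(P(h))$, which proves (\ref{eq:nu}).

The vectors $(1-\pi)u^\alpha(-k)w$ satisfy (\ref{eq:zk}) in a sum of copies of $M(C,h)$. Therefore $\mu_{-k}-\nu_{-k}=(\mu_0-\nu_0)F_k(h)$. By (\ref{eq:mu}) and (\ref{eq:nu}) we have $\mu_0-\nu_0=f(h)+O(P(h))$. Since $F_k(h)\to0$, it follows that
\[
g_k(h)-f(h)F_k(h)=\nu_{-k}-\mu_k+o(P(h)).
\]
The lemma now follows from (\ref{eq:nu}) and $\mu_k\le P(h)$.\qed

\medskip
\textbf{Proof of Theorem~\ref{theorem:main}.} Suppose that $\beta=0$. Divide the inequality of Lemma~\ref{lemma:estimate} by $t^e$ and pass to the limit. By Lemma~\ref{lemma:algebra},
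\[
|d|\,k^r\le(p+1)\lim_{t\to\infty}t^{-e}P(h)
\]
for every $k\ge1$. The right side is finite and independent of $k$, which is impossible. So $\beta\ne0$. In fact $\beta>0$, since $P(h)\ge0$ at infinitely many positive integers. Theorem~\ref{theorem:cofinite} now shows that $V$ is $C_2$-cofinite.\qed

\medskip
Several questions remain. For $l=2$ we have not decided whether $C=40$ occurs, nor whether Theorem~\ref{theorem:two} holds with neither of its hypotheses. For $l\ge3$ our argument omits $C=1$, where the estimate of Lemma~\ref{lemma:gap} degenerates. We have also not shown, for general $l$, that a unitary exceptional VOA is rational or is generated by $V_l$.

\end{document}
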